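\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\mc}{\mathcal}
\newcommand{\ms}{\mathscr}
\newcommand{\mf}{\mathfrak}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The Gamma expansion on finite time horizons]{The Gamma Expansion and the Large Deviations of Reversible Diffusion Processes on Finite Time Horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
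Let $U$ be a confining Morse function and let $dX_t=-\nabla U(X_t)\,dt+\sqrt{2\e}\,dw_t$. Landim, Lee and Mariani expanded the Donsker--Varadhan functional of this process as $\sum_p\mc J^{(p)}/\theta^{(p)}_\e$, assuming that the orbits which leave saddle points end at local minima. Their result describes the empirical measure when the time $T$ diverges before $\e\to0$. We remove the assumption and let $T$ depend on $\e$. For $p\ge0$ and $T\gg\theta^{(p)}_\e\log(1/\e)$, the empirical measure satisfies a large deviation principle with speed $T/\theta^{(p)}_\e$ and rate $\mc J^{(p)}+\gamma^{-1}\mc T$, where $\gamma=\lim\e T/\theta^{(p)}_\e\in[0,\infty]$. The new term $\mc T(\mu)$ is the Freidlin--Wentzell cost of a tour of the support of $\mu$ in a partially flooded landscape. The factor $\log(1/\e)$ is optimal. For $p\ge1$, it can be dropped under the assumption above if the initial point is attracted by a local minimum. A version in terms of hitting probabilities covers all $T\gg\theta^{(p)}_\e$, $p\ge1$, as well as non-reversible drifts.
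\end{abstract}

\maketitle

\section{Introduction}

At low temperature, the Donsker--Varadhan functional of a diffusion contains its whole metastable hierarchy. In this article we determine how each level of the hierarchy appears in the large deviations of an observation of finite length.

Let $U:\R^d\to\R$ be a Morse function. Consider the diffusion and the empirical measure
\begin{equation}\label{e_SDE}
dX_t=b(X_t)\,dt+\sqrt{2\e}\,dw_t\,,\qquad L_t:=\frac1t\int_0^t\delta_{X_r}\,dr\,,
\end{equation}
where $b=-\nabla U$. For fixed $\e$, the large deviations of $L_T$ as $T\to\infty$ are governed by the Donsker--Varadhan functional $\mc I_\e$ \cite{DV}. The main theorem of Landim, Lee and Mariani \cite{LLM} is the $\Gamma$-expansion
\begin{equation}\label{e_exp}
\mc I_\e=\frac1\e\,\mc J^{(-1)}+\mc J^{(0)}+\sum_{p=1}^{\mf q}\frac1{\theta^{(p)}_\e}\,\mc J^{(p)}\,,\qquad\theta^{(p)}_\e=e^{d^{(p)}/\e}\,.
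\end{equation}
It is proved for $U\in C^3$ under growth and integrability conditions, and under the following hypothesis, which comes from \cite{LLS1,LLS2}:
\begin{itemize}
\item[{\bf(H)}] Both orbits of $\dot\phi=-\nabla U(\phi)$ which leave a critical point of index one converge to local minima.
\end{itemize}

The expansion \eqref{e_exp} concerns the iterated limit in which $T\to\infty$ first. It gives no information on a prescribed horizon $T_\e$. Bertini, Gabrielli and Landim \cite{BGL1} pointed out that the two limits do not commute beyond the first order, and that a simultaneous limit calls for other methods.

We prove \eqref{e_exp} for $U\in C^2$, with neither (H) nor the integrability condition, and we describe the simultaneous limit. Write $\alpha_\e\prec\beta_\e$ if $\alpha_\e/\beta_\e\to0$. Fix $p\ge0$ and let $\theta_\e=\theta^{(p)}_\e$, with $\theta^{(0)}_\e=1$. Starting from $x$, the measure $L_{T_\e}$ satisfies a large deviation principle with speed $T_\e/\theta_\e$ and rate functional
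\[
\begin{array}{ll}
\mc J^{(p)}&\text{if }T_\e\succ\theta_\e/\e\,,\\[2pt]
\mc J^{(p)}+\gamma^{-1}\mc T_x&\text{if }T_\e\sim\gamma\,\theta_\e/\e\,,\\[2pt]
\mc J^{(p)}\text{ on }\{\mc T_x=0\},\ +\infty\text{ elsewhere}\quad&\text{if }\theta_\e\log(1/\e)\prec T_\e\prec\theta_\e/\e\,.
\end{array}
\]
To compute $\mc T_x(\mu)$, fill each well of $U$ with water until it overflows or the water has depth $d^{(p)}$. Then $\mc T_x(\mu)$ is the least Freidlin--Wentzell action needed to visit every point of $\supp\mu$ from $x$, when motion on the water is free. In the last two regimes, which are our main subject, the rate depends on $x$ and need not be convex. For $p\ge1$, the last line extends to all $T_\e\succ\theta_\e$ if (H) holds and $x$ is attracted by a local minimum. An example shows that in general the factor $\log(1/\e)$ cannot be lowered.

Expansions such as \eqref{e_exp} go back to Di Ges\`u and Mariani \cite{DiGM}, for generic potentials, and were obtained for Markov chains in \cite{BGL2,La}. Landim and Maura \cite{LM} treated non-reversible diffusions on the circle. Kim and Seo \cite{KS} derived the expansion for non-reversible and degenerate diffusions from a metastable hierarchy, which they verify for a class of overdamped dynamics by means of \cite{LLS1,LLS2}. In all these expansions $T\to\infty$ first. Simultaneous limits were studied at the speed $T/\e$ in \cite{BZ}, and for the first two moments of $L_T$ on exponentially long horizons in \cite{DW}. The closest precedent for our rate functional is due to Dietz and Sethuraman \cite{DS}, who found a sum of resting and routing costs for time-inhomogeneous finite Markov chains. Restrictions on the support also occur for reducible chains \cite{Da}. Our formula for $\mc J^{(p)}$ uses networks of Eyring--Kramers conductances \cite{BEGK}, which appear for capacities in \cite{AJ} and, in matrix form, for small eigenvalues in \cite{Mi}.

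The $\Gamma$-limits are computed directly from the Dirichlet form. Loop erasure and the exposed point argument of G\"artner and Ellis then reduce the large deviations to finitely many hitting probabilities. We bound these from above by an Agmon estimate in the style of \cite{HS}, and from below by Moser's logarithmic energy inequality \cite{Mo}.

\section{Model and result}

\subsection{Model}

Throughout, $U\in C^2(\R^d)$ is a Morse function such that
\begin{equation}\label{e_growth}
\lim_{|x|\to\infty}U(x)=\lim_{|x|\to\infty}|\nabla U(x)|=\infty\,,\qquad\Delta U\le C\,(1+|\nabla U|^2)\,.
\end{equation}
This is weaker than the growth condition of \cite{LLM}. The set $\mc C_0$ of critical points is finite. Let $\mc M_0$ be the set of local minima and $\mc S_0$ the set of \emph{saddle points}, that is, of critical points of index one. The drift is $b=-\nabla U$, except in Theorem \ref{t_red} and Section \ref{sec_red}, where it is any $C^1$ vector field with
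\begin{equation}\label{e_b}
b\cdot\nabla U\le-|\nabla U|^2\,.
\end{equation}

The parameter $\e$ is always small, and constants $C$ do not depend on it. We write $\ms L_\e=b\cdot\nabla+\e\Delta$, $\PP_x$ for the law of \eqref{e_SDE} started at $x$, $B(x,r)$ for a closed ball, and $\tau_y$ for the hitting time of $B(y,\sqrt\e)$. For $u=e^{U/2\e}$,
\begin{equation}\label{e_Ups}
-\frac{\ms L_\e u}{u}\ \ge\ \Upsilon_\e:=\frac{|\nabla U|^2}{4\e}-\frac{\Delta U}2\ \ge\ \frac{|\nabla U|^2}{8\e}-C\,.
\end{equation}
In particular, the process does not explode.

\subsection*{Large deviations}

The space $\mc P(\R^d)$ of probability measures carries the weak topology and the bounded Lipschitz distance. Write $\mu(F)=\int F\,d\mu$. The Donsker--Varadhan functional is
\[
\mc I_\e(\mu):=\sup_u\,\mu(-\ms L_\e u/u)\,,
\]
where $u$ ranges over the positive $C^2$ functions such that $u$, $1/u$ and $\ms L_\e u$ are bounded. Set
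\[
\pi_\e(dx):=(2\pi\e)^{-d/2}e^{-U(x)/\e}dx\,,\qquad\mc D_\e(f;A):=\e\int_A|\nabla f|^2d\pi_\e\,,\qquad\mc D_\e(f):=\mc D_\e(f;\R^d)\,.
\]
The measure $\pi_\e$ is not normalized. If $b=-\nabla U$, then $\mc I_\e(\mu)=\mc D_\e(f)$ when $\mu=f^2\pi_\e$ with $0\le f\in H^1(\pi_\e)$, and $\mc I_\e(\mu)=\infty$ otherwise \cite[Theorem 5]{DV}.

We say that $L_{T_\e}$ satisfies the large deviation principle (LDP) under $\PP_x$ with speed $s_\e$ and rate $I$ if $I$ has compact sublevel sets and, for each Borel set $A$, all limit points of $-s_\e^{-1}\log\PP_x[L_{T_\e}\in A]$ lie between $\inf_{\overline A}I$ and $\inf_{A^o}I$.

\subsection*{$\Gamma$-expansion}

Functionals $I_\e$ $\Gamma$-converge to $I$ if $\liminf I_\e(\mu_\e)\ge I(\mu)$ whenever $\mu_\e\to\mu$, and if each $\mu$ is the limit of some $\mu_\e$ with $\limsup I_\e(\mu_\e)\le I(\mu)$. Following \cite[Definition 2.2]{LLM}, speeds $\theta^{(-1)}_\e\prec\dots\prec\theta^{(\mf q)}_\e$ and functionals $\mc J^{(p)}$ form a \emph{full $\Gamma$-expansion} of $\mc I_\e$ if:
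\begin{enumerate}
\item $\theta^{(p)}_\e\mc I_\e$ $\Gamma$-converges to $\mc J^{(p)}$, and $\varrho_\e\mc I_\e$ $\Gamma$-converges to $0$ whenever $\varrho_\e\prec\theta_\e^{(-1)}$;
\item $\{\mc J^{(p)}=0\}=\{\mc J^{(p+1)}<\infty\}$ for $p<\mf q$, and $\{\mc J^{(\mf q)}=0\}$ is a singleton.
\end{enumerate}

\subsection{The limiting functionals}

Let $\mc J^{(-1)}(\mu):=\frac14\mu(|\nabla U|^2)$. For $c\in\mc C_0$, let $-\zeta(c)$ be the sum of the negative eigenvalues of $\nabla^2U(c)$. Set $\mc J_0(\mu):=\mu(\zeta)$ if $\mu\in\mc P(\mc C_0)$, and $\mc J_0(\mu):=\infty$ otherwise.

A \emph{valley of level $H$} is a connected component $W$ of $\{U<H\}$. Its \emph{depth} is $H-\min_WU$, and its \emph{bottom} is the set of minimizers of $U$ in $W$. Any two valleys are nested or disjoint. With sums over the bottom of $W$, define
\[
\nu(m):=\frac1{\sqrt{\det\nabla^2U(m)}}\,,\qquad\nu(W):=\sum_m\nu(m)\,,\qquad\pi_W:=\sum_m\frac{\nu(m)}{\nu(W)}\,\delta_m\,.
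\]
Near $\sigma\in\mc S_0$ we use orthonormal coordinates $\xi=(\xi_1,\xi')$, centered at $\sigma$, in which $\nabla^2U(\sigma)={\rm diag}(-\lambda_1,\lambda_2,\dots,\lambda_d)$ with $\lambda_k>0$. The two sides $\pm\xi_1>0$ determine valleys $W^\pm_\sigma$ of level $U(\sigma)$, which may coincide (Lemma \ref{l_top}). For a function $g$ on the set of valleys of level $H$, let
\[
\mf D_H(g):=\sum_{\sigma\in\mc S_0:\,U(\sigma)=H}\omega(\sigma)\,[g(W_\sigma^+)-g(W_\sigma^-)]^2\,,\qquad\omega(\sigma):=\frac{\lambda_1}{2\pi\sqrt{\lambda_1\cdots\lambda_d}}\,.
\]

Fix $h>0$. The valleys of depth exactly $h$ form a finite disjoint family $\ms V_h$. For a probability measure $\mu=\sum_{W\in\ms V_h}a_W\pi_W$, set
\begin{equation}\label{e_Jh}
\mc J_h(\mu):=\sum_H\min_g\mf D_H(g)\,.
\end{equation}
The sum runs over the levels of the valleys in $\ms V_h$. The minimum is over $g\ge0$ such that $g(W)=\sqrt{a_W/\nu(W)}$ if $W$ has depth $h$ and $g(W)=0$ if $W$ is deeper; the values at shallower valleys are free. For all other $\mu$, set $\mc J_h(\mu):=\infty$.

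Let $\mc B_h$ be the union of the bottoms of the valleys in $\ms V_h$, and let $\mc B_0:=\mc C_0$.

\subsection{The flooded landscape}

Fix $h\ge0$. A \emph{pool} is a valley which is maximal for inclusion among the valleys of depth at most $h$. Pools are disjoint and finite in number. If $h=0$ there are none. If $h>0$, every local minimum lies in a pool, and every element of $\ms V_h$ is a pool. Define $U_h:=H$ on each pool of level $H$, and $U_h:=U$ outside the pools. The function $U_h$ is locally Lipschitz, and $U_h=U+h$ on $\mc B_h$.

The Freidlin--Wentzell action and quasi-potential \cite{FW} are
\[
\mc A(\phi):=\frac14\int_0^t|\dot\phi+\nabla U(\phi)|^2dr\,,\qquad V(x,y):=\inf\{\mc A(\phi):t>0,\ \phi(0)=x,\ \phi(t)=y\}\,.
\]
The \emph{flooded quasi-potential} is
\begin{equation}\label{e_Vh}
V_h(x,y):=\min\sum_{i=0}^nV(x_i,y_i)\,,
\end{equation}
where $n\ge0$, $x_0=x$, $y_n=y$ and, for $1\le i\le n$, the points $y_{i-1}$ and $x_i$ lie in the closure of a common pool. No pool needs to be used twice, so the minimum is attained. Both $V=V_0$ and $V_h$ are locally Lipschitz and satisfy the triangle inequality.

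Given a cost $\kappa(\cdot,\cdot)$ with values in $[0,\infty]$ and a measure $\mu$ with finite support, let
\[
\mc T^\kappa_x(\mu):=\min\sum_{i=1}^n\kappa(c_{i-1},c_i)\,,
\]
where $c_0=x$ and the minimum is over all orderings $c_1,\dots,c_n$ of $\supp\mu$. A sum of the form $\mc J+\mc T$ is understood to be infinite wherever $\mc J$ is.

\subsection{Main result}

We begin with the expansion itself.

\begin{thm}\label{t_exp}
Assume only \eqref{e_growth}. There exist $\mf q\ge0$ and $0=d^{(0)}<d^{(1)}<\dots<d^{(\mf q)}$ such that $\theta^{(-1)}_\e=\e$, $\mc J^{(-1)}$, and $\theta_\e^{(p)}=e^{d^{(p)}/\e}$, $\mc J^{(p)}=\mc J_{d^{(p)}}$, $0\le p\le\mf q$, form a full $\Gamma$-expansion of $\mc I_\e$.
\end{thm}

The depths $d^{(p)}$, $p\ge1$, are the $h>0$ for which $\mc J_h$ takes a value in $(0,\infty)$. Under the hypotheses of \cite{LLM}, uniqueness of $\Gamma$-limits shows that \eqref{e_Jh} gives the functionals constructed there by recursion.

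The next theorem is the main result. The terms of the expansion correspond to $h=d^{(p)}$.

\begin{thm}\label{t_main}
Assume \eqref{e_growth}. Fix $h\ge0$ and $x\in\R^d$. Let $T_\e=s_\e\,e^{h/\e}$, where $s_\e\to\infty$ and $\e s_\e\to\gamma\in[0,\infty]$. Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $s_\e\succ\log(1/\e)$;
\item[(b)] $h>0$, {\rm(H)} holds, and the orbit of $x$ converges to a local minimum.
\end{itemize}
Then $L_{T_\e}$ satisfies the LDP under $\PP_x$ with speed $s_\e$ and rate
\[
\mc J_h+\frac1\gamma\,\mc T^{V_h}_x\,,
\]
with the conventions $t/\infty=0$, $0/0=0$, and $t/0=\infty$ for $t>0$.
\end{thm}

It gives the exact range of horizons on which a term of the expansion is the true rate.

\begin{cor}\label{c_thr}
Let $0\le p\le\mf q$, $h=d^{(p)}$ and $T_\e\succ\max\{\theta^{(p)}_\e,\log(1/\e)\}$. Suppose that $V_h$ does not vanish identically on $\mc B_h\times\mc B_h$, which is always true if $p<\mf q$. Then the LDP with speed $T_\e/\theta^{(p)}_\e$ and rate $\mc J^{(p)}$ holds from every initial point if and only if $T_\e\succ\theta^{(p)}_\e/\e$.
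\end{cor}

Condition (a) is optimal, even at a metastable scale.

\begin{prop}\label{p_sharp}
Let $U(y)=\frac14(y_1^4+y_2^4)-\frac12(y_1^2+y_2^2)-\frac14(y_1+y_2)^2$ on $\R^2$, $h=d^{(1)}=1/16$ and $x=0$. The conclusion of Theorem \ref{t_main} fails for every $s_\e\to\infty$ with $s_\e=O(\log(1/\e))$.
\end{prop}

The structure of the rate functional nevertheless persists in this window, and for non-reversible drifts.

\begin{thm}\label{t_red}
Assume \eqref{e_growth} and \eqref{e_b}. Let $\theta_\e\ge1$ be such that $\theta_\e\mc I_\e$ $\Gamma$-converges to some $\mc J$. The union $\mc B$ of the supports of the measures with $\mc J<\infty$ is contained in $\mc C_0$. Let $T_\e\succ\max\{\theta_\e,\log(1/\e)\}$, $s_\e=T_\e/\theta_\e$ and $x\in\R^d$. Suppose that, for $z\in\mc B\cup\{x\}$ and $c\in\mc B$,
\begin{equation}\label{e_kappa}
\kappa(z,c):=\lim_{\delta\to0}\,\liminf_{\e\to0}\,-\frac1{s_\e}\log\PP_z[\tau_c\le\delta T_\e]
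\end{equation}
is unchanged when $\liminf$ is replaced by $\limsup$. Then $L_{T_\e}$ satisfies the LDP under $\PP_x$ with speed $s_\e$ and rate $\mc J+\mc T_x^\kappa$.
\end{thm}

\begin{rem}
Theorem \ref{t_red} also holds along sequences $\e_n\to0$. Its two convergence hypotheses hold along a subsequence of any sequence, by compactness of $\Gamma$-convergence and monotonicity in $\delta$. Condition \eqref{e_b} includes the drifts $-(\nabla U+\ell)$, $\ell\cdot\nabla U=0$, considered in \cite{KS}. We do not compute $\kappa$ for non-reversible drifts, nor in the logarithmic window when (b) fails. In the latter case $\kappa$ involves polynomially rare transitions, of the kind studied in \cite{BC}.
\end{rem}

\subsection{Example}

Let $d=1$, and let $U$ have two local minima and one local maximum $\sigma$, with $0=U(m_1)<U(m_2)$. Then $h=d^{(1)}=U(\sigma)-U(m_2)$. The pool of $m_2$ reaches $\sigma$, and the pool of $m_1$ has level $h$. Hence $V_h(m_2,m_1)=0$ and $V_h(m_1,m_2)=U(\sigma)-h=U(m_2)$. Starting from $m_1$, the rate of $(1-a)\delta_{m_1}+a\delta_{m_2}$ is
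\[
a\,\frac{\omega(\sigma)}{\nu(m_2)}+\frac{U(m_2)\,\one\{a>0\}}\gamma\,.
\]
Starting from $m_2$, the second term is absent.

\subsection{Outline of the article}

Section \ref{sec_main} deduces the results on reversible diffusions from Theorem \ref{t_red} and two propositions. The first, on $\Gamma$-convergence, is proved in Sections \ref{sec_pre} and \ref{sec_meta}. Theorem \ref{t_red} is proved in Section \ref{sec_red}, and the second proposition, on hitting times, in Section \ref{sec_hit}. The appendices contain facts on the landscape and two estimates on paths.

\section{Proof of Theorems \ref{t_exp} and \ref{t_main}}\label{sec_main}

\begin{prop}\label{p_Gamma}
The following $\Gamma$-limits hold.
\begin{enumerate}
\item $\e\mc I_\e\to\mc J^{(-1)}$, and $\varrho_\e\mc I_\e\to0$ if $\varrho_\e\prec\e$.
\item $\mc I_\e\to\mc J_0$.
\item $e^{h/\e}\mc I_\e\to\mc J_h$ for every $h>0$.
\end{enumerate}
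\end{prop}

Given $h\ge0$, set $\theta_\e=e^{h/\e}$ and
\[
p^C_\e(x,y):=\inf_{z\in B(x,\sqrt\e)}\PP_z\big[\tau_y\le C(\theta_\e+\log(1/\e))\big]\,.
\]

\begin{prop}\label{p_hit}
Fix $h\ge0$, $x\in\R^d$ and $c\in\mc B_h$.
\begin{enumerate}
\item If $x_\e\to x$, then $\limsup_\e\e\log\EE_{x_\e}[e^{-\tau_c/\theta_\e}]\le-V_h(x,c)$.
\item For each $\eta>0$ there exists $C$ such that $p^C_\e(x,c)\ge e^{-(V_h(x,c)+\eta)/\e}$.
\item If $V_h(x,c)=0$, there exists $C$ such that $p_\e^C(x,c)\ge\e^C$.
\item If $V_h(x,c)=0$ and condition {\rm(b)} holds, there exists $C$ such that $p_\e^C(x,c)\ge1/C$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{t_exp}]
By Proposition \ref{p_Gamma}, only the zero sets remain to be examined. Clearly $\{\mc J^{(-1)}=0\}=\mc P(\mc C_0)=\{\mc J_0<\infty\}$ and $\{\mc J_0=0\}=\mc P(\mc M_0)$.

Let $\Theta(m,m')$ be the infimum, over paths from $m$ to $m'$, of the maximum of $U$ along the path. To each pair $(m,m')$ of distinct local minima with $U(m')\le U(m)$ attach the \emph{barrier} $\Theta(m,m')-U(m)>0$ and the following condition on $\mu\in\mc P(\mc M_0)$:
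\begin{equation}\label{e_star}
\frac{\mu(\{m\})}{\nu(m)}=\frac{\mu(\{m'\})}{\nu(m')}\,\one\{U(m')=U(m)\}\,.
\end{equation}
Fix $h>0$. Let $W$ and $W'$ be the valleys of level $H=U(m)+h$ which contain $m$ and $m'$. The barrier is less than $h$ if and only if $W=W'$. Moreover, $m\in\mc B_h$ if and only if $W$ contains no lower minimum. It follows that $\Delta_h:=\{\mc J_h<\infty\}$ is the set of $\mu\in\mc P(\mc M_0)$ which satisfy \eqref{e_star} for all pairs with barrier less than $h$.

Let $\mu\in\Delta_h$. The two sides of \eqref{e_star} are the squares of the values prescribed for $g(W)$ and $g(W')$ in \eqref{e_Jh}. The barrier is at most $h$ if and only if $W$ and $W'$ lie in one component of $\{U\le H\}$. By Lemma \ref{l_top}, this means that they are connected in the graph which defines $\mf D_H$. Thus $\mc J_h(\mu)=0$ if and only if \eqref{e_star} holds for all pairs with barrier at most $h$.

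There are finitely many barriers. Hence $h\mapsto\Delta_h$ is a non-increasing, left-continuous step function, and $\{\mc J_h=0\}=\Delta_{h+}$. For small $h$, $\Delta_h=\mc P(\mc M_0)$. For large $h$, $\Delta_h$ is a singleton. It remains to take for $d^{(1)}<\dots<d^{(\mf q)}$ the jump points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_main}]
In both cases $T_\e\succ\theta_\e+\log(1/\e)$. By Proposition \ref{p_Gamma} and Theorem \ref{t_red}, it is enough to show that both versions of \eqref{e_kappa} equal $V_h(z,c)/\gamma$. Since
\begin{equation}\label{e_cheb}
\PP_z[\tau_c\le\delta T_\e]\le e^{\delta s_\e}\,\EE_z[e^{-\tau_c/\theta_\e}]\,,
\end{equation}
Proposition \ref{p_hit}-(1) gives $\kappa\ge V_h/\gamma$. This uses neither (a) nor (b). For the reverse inequality, note that $\PP_z[\tau_c\le\delta T_\e]\ge p^C_\e(z,c)$ for small $\e$. If $\gamma>0$, apply part (2) of the proposition. If $\gamma=0$, we may assume that $V_h(z,c)=0$, and we apply part (3) in case (a) and part (4) in case (b).
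\end{proof}

\begin{proof}[Proof of Corollary \ref{c_thr}]
Sufficiency is the case $\gamma=\infty$. If $T_\e\succ\theta_\e^{(p)}/\e$ fails, choose $x,c\in\mc B_h$ with $V_h(x,c)>0$, and a sequence along which $\e s_\e\to\gamma<\infty$ and Theorem \ref{t_red} applies. Since $\kappa\ge V_h/\gamma$, the rate exceeds $\mc J_h$ at every $\mu$ with $\mc J_h(\mu)<\infty$ and $c\in\supp\mu$. The rate of an LDP is unique, so it is not $\mc J_h$.

Suppose now that $V_h=0$ on $\mc B_h\times\mc B_h$. If $h=0$, Lemma \ref{l_zero} shows that $\mc C_0$ is a single point, so $\mf q=0$. Let $h>0$. By the same lemma, a chain of cost zero in \eqref{e_Vh} consists of broken flow lines and of moves within closures of pools. The function $U_h$ does not increase along it. Hence $U(m')\le U(m)$ and $\Theta(m,m')\le U(m)+h$ for all $m,m'\in\mc B_h$. By \eqref{e_star}, $\{\mc J_h=0\}$ is a singleton, so $p=\mf q$.
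\end{proof}

\begin{proof}[Proof of Proposition \ref{p_sharp}]
The drift is $b_i=y_i-y_i^3+\frac12(y_1+y_2)$. The critical points are the maximum $0$, the minima $\pm(\sqrt2,\sqrt2)$ of height $-2$, the minima $\pm m=\pm(1,-1)$ of height $-1/2$, and four saddle points of height $-7/16$. Thus $d^{(1)}=1/16$ and $\mc J_h(\delta_m)<\infty$. The segment from $0$ to $m$ is an orbit, so $V_h(0,m)=0$. By Theorem \ref{t_red}, applied along a subsequence, it suffices to show that $\PP_0[\tau_m\le T_\e]=O(\e^{1/12})$, for then $\kappa(0,m)>0$.

Let $Z$ solve the equation linearized at $0$, with the same noise and $Z_0=0$. The growth rate is $2$ along the diagonal and $1$ across it. Set $t_0=\frac18\log(1/\e)$. With probability $1-O(\e)$, $|Z_t|\le\sqrt\e\,e^{2t}\log(1/\e)$ on $[0,t_0]$. As the nonlinearity is cubic, Duhamel's formula then gives $|X_t-Z_t|\le C\e^{3/4}\log^3(1/\e)$ on $[0,t_0]$. The components of $Z_{t_0}$ along and across the diagonal are centered Gaussian, with standard deviations of order $\e^{1/4}$ and $\e^{3/8}$. So, with probability $1-O(\e^{1/12})$, the coordinates of $X_{t_0}$ have the same sign, say positive, and modulus at least $\e^{1/3}$.

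While both coordinates are positive, each dominates a solution of $dy=(y-y^3)\,dt+\sqrt{2\e}\,dw$ started at $\e^{1/3}$. With probability $1-O(\e)$, such a solution stays positive for a time $\log(1/\e)$ and ends above $1/2$. By \eqref{e_Ups}, $U(X)$ stays below $1$ up to that time with probability $1-O(\e)$. The process has then reached a fixed compact subset $K$ of the open quadrant before $\tau_m$.

The set $K$ lies in the domain of attraction of $(\sqrt2,\sqrt2)$. This domain contains the closure of the pool of that minimum and meets the closure of no other pool. Hence $V_h(\cdot,m)>0$ on $K$, by Lemma \ref{l_zero}. By \eqref{e_cheb} and Proposition \ref{p_hit}-(1), $\sup_{z\in K}\PP_z[\tau_m\le T_\e]$ is exponentially small.
\end{proof}

\section{Pre-metastable scale}\label{sec_pre}

The limits in this section were found in \cite{DiGM,LLM}. We give a short proof which is valid for $U\in C^2$.

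\begin{proof}[Proof of Proposition \ref{p_Gamma}-(1, 2)]
\emph{$\Gamma-\liminf$.} Let $Y$ be a $C^1$ vector field with compact support. Integrating $\e|\nabla f|^2\ge Y\cdot\nabla(f^2)-\e^{-1}|Y|^2f^2$ against $\pi_\e$ gives
\[
\mc I_\e(\mu)\ge\int\big\{\e^{-1}\,Y\cdot(\nabla U-Y)-\operatorname{div}Y\big\}\,d\mu\,.
\]
Let $\mu_\e\to\mu$. With $Y=\frac12\chi\nabla U$ for a cutoff $0\le\chi\le1$, we get $\liminf\e\mc I_\e(\mu_\e)\ge\frac14\mu(\chi|\nabla U|^2)$. Letting $\chi\uparrow1$ proves the bound in (1), and the bound in (2) when $\mu\notin\mc P(\mc C_0)$.

If $\mu\in\mc P(\mc C_0)$, take $Y=\sum_{c\in\mc C_0}\chi_cP_c\nabla U$. Here the cutoffs $\chi_c$ have disjoint supports, $\chi_c=1$ near $c$, and $P_c$ is the orthogonal projection on the negative eigenspace of $\nabla^2U(c)$. Then $Y\cdot(\nabla U-Y)=\sum_c\chi_c(1-\chi_c)|P_c\nabla U|^2\ge0$ and $-\operatorname{div}Y(c)=\zeta(c)$. Thus $\liminf\mc I_\e(\mu_\e)\ge\mu(\zeta)$.

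\emph{$\Gamma-\limsup$.} Fix $x$ and $0\le\varphi\in C_c^\infty$ with $\int\varphi^2=1$. The measure $\mu_\e$ with density $\e^{-d/2}\varphi((\cdot-x)/\sqrt\e)^2$ converges to $\delta_x$, and
\[
\mc I_\e(\mu_\e)=\int\Big|\nabla\varphi(z)+\frac{\nabla U(x+\sqrt\e z)}{2\sqrt\e}\,\varphi(z)\Big|^2dz\,.
\]
Hence $\e\mc I_\e(\mu_\e)\to\frac14|\nabla U(x)|^2$. If $x\in\mc C_0$ has Hessian $\mathbb H$, then $\mc I_\e(\mu_\e)\to\int|\nabla\varphi+\frac12\varphi\,\mathbb Hz|^2dz$. This integral equals $\zeta(x)$ for the normalized Gaussian $\varphi\propto\exp(-z\cdot|\mathbb H|z/4)$, which we approximate by functions with compact support.

Convexity extends these bounds to measures with finite support. This proves (2). For (1), note that the $\Gamma-\limsup$ is lower semicontinuous, and that each $\mu$ is a limit of finitely supported measures along which $\mc J^{(-1)}$ converges to $\mc J^{(-1)}(\mu)$.
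\end{proof}

\section{Metastable scale}\label{sec_meta}

\subsection{$\Gamma-\liminf$}

\begin{lem}\label{l_flat}
Let $W$ be a valley of level $H$. Suppose that $e^{H/\e}\mc D_\e(v_\e;K)=O(1)$ for each compact $K\subset W$. Let $\bar v_\e(W)$ be the mean of $v_\e$ over a fixed ball in $W$. Then $\|v_\e-\bar v_\e(W)\|_{L^2(K,dx)}$ is exponentially small in $1/\e$ for each compact $K\subset W$.
\end{lem}

\begin{proof}
Choose a smooth connected open set $O\Subset W$ containing $K$ and the ball. Since $\sup_OU<H$, the integral $\int_O|\nabla v_\e|^2dx$ is exponentially small. Apply the Poincar\'e inequality in $O$.
\end{proof}

\begin{lem}\label{l_saddle}
Let $\sigma\in\mc S_0$, $H=U(\sigma)$ and $\eta>0$. There are an arbitrarily small box $\mc C^\sigma=\{|\xi_1|\le2r_1,\,|\xi'|\le r_2\}$, whose ends $\mc C^\sigma\cap\{\pm\xi_1\ge r_1\}$ lie in $W^\pm_\sigma$, and a nondegenerate centered Gaussian vector $Z$ in $\R^{d-1}$, such that
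\[
e^{H/\e}\,\mc D_\e\big(v;\mc C^\sigma\cap\{t\le\xi_1\le t'\}\big)\ge(1-\eta)\,\omega(\sigma)\int_{|\xi'|\le r_2}[v(t',\xi')-v(t,\xi')]^2\,G_\e(d\xi')
\]
for $v\in H^1_{\rm loc}$ and $-2r_1\le t<t'\le2r_1$, where $G_\e$ is the law of $\sqrt\e Z$.
\end{lem}

\begin{proof}
Fix a small $\delta>0$. Near $\sigma$, $2(U-H)\le-(1-\delta)\lambda_1\xi_1^2+(1+\delta)\sum_{k\ge2}\lambda_k\xi_k^2$. The ends lie in $W_\sigma^\pm$ if $r_2/r_1$ is small. By the Cauchy--Schwarz inequality,
\[
\int_t^{t'}(\partial_1v)^2\,e^{(1-\delta)\lambda_1\xi_1^2/2\e}\,d\xi_1\ge\sqrt{\frac{(1-\delta)\lambda_1}{2\pi\e}}\;[v(t',\xi')-v(t,\xi')]^2\,.
\]
Integrate in $\xi'$, and let $Z$ have independent coordinates with variances $1/((1+\delta)\lambda_k)$. This yields the inequality with the constant $(1-\delta)^{1/2}(1+\delta)^{-(d-1)/2}\omega(\sigma)$.
\end{proof}

\begin{proof}[Proof of the $\Gamma-\liminf$ in Proposition \ref{p_Gamma}-(3)]
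Let $\mu_\e=f_\e^2\pi_\e\to\mu$. Passing to a subsequence, assume that $e^{h/\e}\mc D_\e(f_\e)$ has a finite limit. By part (2), $\mu\in\mc P(\mc M_0)$. Fix a level $H$ and set $v_\e=e^{-(H-h)/2\e}f_\e$, so that $e^{H/\e}\mc D_\e(v_\e;\cdot)=e^{h/\e}\mc D_\e(f_\e;\cdot)$.

Let $m$ be a local minimum in a valley $W$ of level $H$, and let $B$ be a small ball centered at $m$. The measure $\pi_\e$ conditioned on $B$ has density $O(\e^{-d/2})$. By Lemma \ref{l_flat} and Laplace's method,
\[
\mu_\e(B)=(1+o(1))\,\big(\bar v_\e(W)+o(1)\big)^2\,\nu(m)\,e^{(H-h-U(m))/\e}\,.
\]
Therefore $\bar v_\e(W)\to0$ if $W$ has depth larger than $h$, and $\bar v_\e(W)^2\to\mu(\{m\})/\nu(m)$ if $U(m)=H-h$. Taking $H=U(m)+h$ for each $m\in\mc M_0$ shows that $\mu=\sum_{W\in\ms V_h}a_W\pi_W$. It also shows that, at valleys of depth at least $h$, $\bar v_\e(W)$ converges to the value prescribed in \eqref{e_Jh}.

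Let $M$ exceed all prescribed values. Along a further subsequence, $\min\{\bar v_\e(W),M\}$ converges for every valley $W$ of level $H$, and the limit $g$ is admissible in \eqref{e_Jh}. Apply Lemma \ref{l_saddle} with $t=-t'$ and average over $t'\in[r_1,2r_1]$. The density of $G_\e$ is polynomially bounded, so Lemma \ref{l_flat} allows us to replace $v_\e$ by $\bar v_\e(W_\sigma^\pm)$ on the ends of the box. Truncation at $M$ does not increase differences. Hence
\[
\liminf_{\e\to0}e^{h/\e}\,\mc D_\e(f_\e;\mc C^\sigma)\ge(1-\eta)\,\omega(\sigma)\,[g(W_\sigma^+)-g(W_\sigma^-)]^2\,.
\]
The boxes can be chosen disjoint. Sum over $\sigma$ and $H$, and let $\eta\to0$.
\end{proof}

\subsection{$\Gamma-\limsup$}

\begin{lem}\label{l_test}
Let $g\ge0$ be a function on the valleys of level $H$, and let $\eta>0$. There are smooth functions $0\le g_\e\le\max g$, supported in a fixed compact set, such that:
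\begin{enumerate}
\item on each compact subset of a valley $W$ of level $H$, $g_\e=g(W)$ for small $\e$;
\item in a fixed neighborhood of each saddle point $\sigma$ of height $H$, $g_\e\ge\frac12g(W_\sigma^\pm)$ on $\{\pm\xi_1\ge0\}$;
\item $\limsup_\e e^{H/\e}\mc D_\e(g_\e)\le(1+\eta)\,\mf D_H(g)$.
\end{enumerate}
\end{lem}

\begin{proof}
For each saddle point $\sigma$ of height $H$, choose a smooth non-decreasing $\Phi$ with $\Phi(-\infty)=0$, $\Phi(0)=\frac12$, $\Phi(\infty)=1$, such that $\Phi'$ has compact support and $\int\Phi'(t)^2e^{\lambda_1t^2/2}dt\le(1+\eta)\sqrt{\lambda_1/2\pi}$. A truncated Gaussian density will do for $\Phi'$. Let
\[
q^\sigma_\e:=g(W_\sigma^-)+[g(W_\sigma^+)-g(W_\sigma^-)]\,\Phi(\xi_1/\sqrt\e)\,.
\]
For small $r$, the substitution $\xi=\sqrt\e z$ and dominated convergence give
\begin{equation}\label{e_q}
\lim_{\e\to0}e^{H/\e}\,\mc D_\e(q_\e^\sigma;B(\sigma,r))\le(1+\eta)\,\omega(\sigma)\,[g(W_\sigma^+)-g(W_\sigma^-)]^2\,.
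\end{equation}

Let $K$ be the set $\{U\le H\}$ with the interiors of the balls $B(\sigma,r)$ removed. By Lemma \ref{l_top}, $K$ is the disjoint union of the compact sets $K\cap\overline W$ and of the local minima of height $H$. Choose $\tilde g\in C_c^\infty$, $0\le\tilde g\le\max g$, equal to $g(W)$ near $K\cap\overline W$ and to $0$ near those minima. Let $\chi_\sigma$ be a cutoff equal to $1$ on $B(\sigma,r)$ and supported in $B(\sigma,2r)$. Set
\[
g_\e:=\tilde g+\sum_\sigma\chi_\sigma\,(q_\e^\sigma-\tilde g)\,.
\]
On compact subsets of $\{U\le H\}\cap B(\sigma,2r)\setminus\{\sigma\}$, $|\xi_1|$ is bounded away from zero. This gives (1), and shows that $\nabla g_\e=0$ in a fixed neighborhood of $K$ for small $\e$. Outside this neighborhood and the balls $B(\sigma,r)$, we have $U\ge H+1/C$ and $|\nabla g_\e|\le C\e^{-1/2}$. So (3) follows from \eqref{e_q}. Property (2) is clear.
\end{proof}

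\begin{proof}[Proof of the $\Gamma-\limsup$ in Proposition \ref{p_Gamma}-(3)]
Let $\mc J_h(\mu)<\infty$. For each level $H$ in \eqref{e_Jh}, apply Lemma \ref{l_test} to a minimizer $g^H$, and set $f_\e^2=\sum_He^{(H-h)/\e}(g_\e^H)^2$. The set $\{U>H-h/2\}$ gives a vanishing contribution to the $\pi_\e$-integral of the term of index $H$. Property (1) and Laplace's method then show that $f_\e^2\pi_\e\to\mu$, with convergence of the total mass. Since $|\nabla f_\e|^2\le\sum_He^{(H-h)/\e}|\nabla g_\e^H|^2$, we have $\limsup e^{h/\e}\mc D_\e(f_\e)\le(1+\eta)\mc J_h(\mu)$. Normalize $f_\e$ and let $\eta\to0$ slowly.
\end{proof}

\section{Proof of Theorem \ref{t_red}}\label{sec_red}

In this section $b$ satisfies \eqref{e_b}, and we write $T,\theta,s$ for $T_\e,\theta_\e,s_\e$. Fix a compact neighborhood $K$ of $\mc C_0$. For positive $u\in C^2$, the process $u(X_t)\exp\{-\int_0^t(\ms L_\e u/u)(X_r)\,dr\}$ is a nonnegative local martingale, hence a supermartingale.

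\subsection{Preliminary estimates}

Let $u=e^{\beta(U)/2\e}$, where $\beta$ is smooth, concave and eventually constant, with $0\le\beta'\le1$. Then $-\ms L_\e u/u\ge\beta'(U)\Upsilon_\e$. Letting $\beta'\uparrow1$ gives $\mc I_\e(\mu)\ge\mu(\Upsilon_\e)$. By \eqref{e_Ups}, measures with $\theta\mc I_\e(\mu_\e)=O(1)$ approach the compact set $\mc P(\mc C_0)$. Thus $\mc J=\infty$ outside $\mc P(\mc C_0)$ and, for $F\in C_c^\infty$,
\begin{equation}\label{e_Lam}
\limsup_{\e\to0}\,\sup_\mu\{\mu(F)-\theta\mc I_\e(\mu)\}\le\Lambda(F):=\sup_\mu\{\mu(F)-\mc J(\mu)\}\,.
\end{equation}
As a $\Gamma$-limit of convex functionals, $\mc J$ is convex and lower semicontinuous.

Expanding \eqref{e_b} to first order at $c\in\mc C_0$ shows that $b(c)=0$. In the variable $(y-c)/\sqrt\e$, the generator is therefore the Laplacian plus a drift which is locally bounded, uniformly in $\e$. Given $R\ge1$, let $\mathsf B_c:=B(c,R\sqrt\e)$. For $z,z'\in\mathsf B_c$, the parabolic Harnack inequality \cite{AS} and Girsanov's formula give, respectively,
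\begin{equation}\label{e_har}
\PP_z[X_1\in\cdot\,]\le C_R\,\PP_{z'}[X_2\in\cdot\,]\,,\qquad\PP_z[X_1\in B(c,\sqrt\e)]\ge1/C_R\,.
\end{equation}
Let $\tau^R_c$ be the hitting time of $\mathsf B_c$. By the second bound, for every $z\in\R^d$, $\PP_z[\tau^R_{c'}\le t]$ is at most $C_R$ times the probability of a visit to $B(c',\sqrt\e)$ during $[1,t+1]$. The first bound then yields
\begin{equation}\label{e_hitcomp}
\PP_z[\tau^R_{c'}\le t]\le C_R^2\,\PP_{z'}[\tau_{c'}\le t+2]\qquad\text{if }z=z'\text{ or }z,z'\in\mathsf B_c\,.
\end{equation}
By \eqref{e_hitcomp} and the strong Markov property, $\kappa$ satisfies the triangle inequality. Hence $\mc T^\kappa_x(\mu)$ is non-decreasing in $\supp\mu$, and $\mc J+\mc T_x^\kappa$ has compact sublevel sets.

\begin{lem}\label{l_loc}
For all $\eta,M>0$ there exists $R$ such that, for small $\e$ and uniformly for $z$ in compact sets,
\[
\PP_z\Big[L_T\Big(\R^d\setminus\bigcup_{c\in\mc C_0}\mathsf B_c\Big)\ge2\eta\Big]\le e^{-MT}\,.
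\]
\end{lem}

\begin{proof}
By \eqref{e_Ups}, $\PP_z[L_T(K^c)\ge\eta]\le\exp\{C/\e+CT-\eta T/C\e\}$, which is negligible. Inside $K$ we use $u=e^{\Psi(U)}$, where
\[
\Psi'(v)=\sum_{c\in\mc C_0}\frac{R^2}{\sqrt{(v-U(c))^2+(4|\mc C_0|R^2\e)^2}}\,.
\]
Then $\e\Psi'\le\frac14$ and $\e|\Psi''|\le\frac14\Psi'$. By \eqref{e_growth} and \eqref{e_b},
\[
-\frac{\ms L_\e u}u\ge\big(\Psi'-\e\Psi''-\e\Psi'^2\big)|\nabla U|^2-\e\Psi'\Delta U\ge\frac14\Psi'(U)\,|\nabla U|^2-C_1\,.
\]
Suppose that $y\in K$ is at distance $\rho\ge R\sqrt\e$ from the nearest critical point $c$. Then $|\nabla U(y)|^2\ge\rho^2/C$ and $|U(y)-U(c)|\le C\rho^2$, so $\Psi'(U(y))\ge R^2/C\rho^2$. Thus $-\ms L_\e u/u\ge R^2/C_2-C_1$ at $y$, where $C_1$ and $C_2$ do not depend on $R$. Moreover, $\Psi(U(z))-\Psi(\min U)=O(\log(1/\e))=o(T)$. The probability that $L_T(K\setminus\bigcup_c\mathsf B_c)\ge\eta$ is therefore at most $\exp\{(C_1-\eta R^2/C_2+o(1))T\}$.
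\end{proof}

Since $T\ge s$, the measure $L_T$ is superexponentially close to the compact set $\mc P(\mc C_0)$. It is thus enough to estimate the probabilities of small neighborhoods of the points of this set.

\subsection{Upper bound}

\begin{lem}\label{l_up}
Let $\mu\in\mc P(\mc C_0)$.
\begin{enumerate}
\item If $a<\mc J(\mu)$, then $\mu$ has a neighborhood $N$ with $\sup_{z\in\R^d}\PP_z[L_T\in N]\le e^{-sa}$ for small $\e$.
\item If $a<\mc J(\mu)+\mc T_x^\kappa(\mu)$, then $\mu$ has a neighborhood $N$ with $\PP_x[L_T\in N]\le e^{-sa}$ for small $\e$.
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{Step 1.} Loops. Fix $a'<\mc J(\mu)$. By duality on the simplex $\mc P(\mc C_0)$, there exists $F\in C_c^\infty$ with $\mu(F)>a'$ and $\Lambda(F)<0$. By the Donsker--Varadhan variational formula \cite{DV2}, the principal Dirichlet eigenvalue of $\ms L_\e+F/\theta$ in any ball is at most $\sup_\alpha\{\alpha(F)/\theta-\mc I_\e(\alpha)\}$. This is negative by \eqref{e_Lam}. Hence $\ms L_\e u+Fu/\theta=0$ has a positive solution on $\R^d$ \cite[Chapter 4]{Pi}. As $\theta\ge1$, the elliptic Harnack inequality in the rescaled variable gives $\sup_{\mathsf B_c}u\le C\inf_{\mathsf B_c}u$. So, for stopping times $S\le S'$, on the event $\{S\le T,\,X_S\in\mathsf B_c\}$,
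\begin{equation}\label{e_loop}
\EE_z\Big[\exp\Big\{\frac1\theta\int_S^{S'}F(X_t)\,dt\Big\}\,\one\{S'\le T,\ X_{S'}\in\mathsf B_c\}\,\Big|\,\mc F_S\Big]\le C\,.
\end{equation}

\textbf{Step 2.} Skeleton. Let $A=\supp\mu$ and $n=|A|$. Fix $M>0$ and a large integer $k$. By Lemma \ref{l_loc}, there are $R$ and a neighborhood $N$ of $\mu$ such that, up to an event of probability $e^{-Ms}$, $\{L_T\in N\}$ is contained in
\[
E:=\Big\{L_T(F)>a',\quad L_T\Big(\bigcup_{c\in A}\mathsf B_c\Big)>1-\frac1k,\quad\tau_c^R\le T\ \text{ for all }c\in A\Big\}\,.
\]
Consider the $n$ times $\tau_c^R$, $c\in A$, and, for $0\le j<k$, the first time after $jT/k$ at which $X\in\bigcup_{c\in A}\mathsf B_c$. Arranged in increasing order, they form stopping times $S_1\le\dots\le S_{k+n}$. On $E$, they cut $[0,T]$ into intervals of length at most $2T/k$. Define $c_i\in A$ by $X_{S_i}\in\mathsf B_{c_i}$. The word $c_1\cdots c_{k+n}$ contains every letter of $A$. The number of possible words does not depend on $\e$, so we fix one.

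\textbf{Step 3.} Loop erasure. Cut the word just before the first occurrence of each letter. This gives $n$ pieces. In each piece, form a block running from the first letter to the last occurrence of that letter in the piece, and repeat with the rest of the piece. We obtain $l\le n^2$ consecutive blocks. The $r$-th block begins and ends with the same letter $e_r$, and $\{e_1,\dots,e_l\}=A$.

The time intervals spanned by the blocks cover $[0,T]$, except for a total length at most $2(n^2+1)T/k$. On $E$, the integrals of $F/\theta$ over these intervals therefore add up to at least $sa_k$, where $a_k=a'-2(n^2+1)\|F\|_\infty/k$. Apply the exponential Chebyshev inequality, then \eqref{e_loop} on each block and the strong Markov property between blocks. With \eqref{e_hitcomp}, this gives
\begin{equation}\label{e_route}
\PP_z[E]\le C\,e^{-sa_k}\max\prod_{r=1}^l\PP_{e_{r-1}}[\tau_{e_r}\le3T/k]\,,
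\end{equation}
where $e_0=z$ and the maximum is over sequences in $A$ of length $l\le n^2$ which cover $A$.

If $\mc J(\mu)<\infty$, then $A\subset\mc B$. Assertion (2) follows from \eqref{e_route}, \eqref{e_kappa} and the triangle inequality, on taking $a'$ close to $\mc J(\mu)$ and then $k$ and $M$ large. Bounding the product by $1$ proves (1) for $z\in K$. For general $z$, shrink $N$ so that $L_T\in N$ forces the process to enter $K$ before time $\eta T$, with $\eta$ small. Restarting at that time changes $L_T$ by at most $2\eta$, and (1) follows. It implies (2) when $\mc J(\mu)=\infty$.
\end{proof}

\subsection{Lower bound}

Call $\mu\in\mc P(\mc C_0)$ \emph{exposed} if $\mc J(\mu)<\infty$ and $\mu$ is the unique maximizer of $\alpha\mapsto\alpha(F)-\mc J(\alpha)$ for some $F\in C_c^\infty$. Lemmas \ref{l_loc} and \ref{l_up}-(1) do not involve $\kappa$. They hold with $(T,s)$ replaced by $(aT,as)$ for any fixed $a>0$, and so does the next lemma.

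\begin{lem}\label{l_block}
Let $\mu$ be exposed, $c\in\supp\mu$ and $\eta>0$. There is a stopping time $S$ such that, for small $\e$ and all $z\in B(c,\sqrt\e)$,
\[
\PP_z\big[\,|S/T-1|\le\eta,\ \dist(L_S,\mu)\le\eta,\ X_S\in B(c,\sqrt\e)\,\big]\ge e^{-s(\mc J(\mu)+\eta)}\,.
\]
\end{lem}

\begin{proof}
Let $F$ expose $\mu$, normalized on $\mc C_0$ so that $\mu(F)=\mc J(\mu)$. The function $u(t,z)=\EE_z[\exp\{\theta^{-1}\int_0^tF(X_r)dr\}]$ solves $\partial_tu=\ms L_\e u+Fu/\theta$. On bounded time intervals, $u$, $1/u$ and $\partial_tu$ are bounded. Thus $u(t,\cdot)$ is admissible in the definition of $\mc I_\e$, and $\frac d{dt}\alpha(\log u)\ge\alpha(F)/\theta-\mc I_\e(\alpha)$ for all $\alpha$. Take for $\alpha$ a recovery sequence $\mu_\e\to\mu$. Then $\mu_\e(\log u(T,\cdot))\ge-o(s)$. Since $\mu_\e(K)\to1$ and $\log u(T,\cdot)\le s\|F\|_\infty$, there exist $z_\e\in K$ with
\begin{equation}\label{e_tilt}
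\EE_{z_\e}\big[e^{sL_T(F)}\big]\ge e^{-o(s)}\,.
\end{equation}

Fix $\delta$ much smaller than $\eta$. Split $[0,T]$ into three intervals of lengths $t_iT$, where $(t_1,t_2,t_3)=(\delta,1-2\delta,\delta)$, and let $\alpha_1,\alpha_2,\alpha_3$ be their empirical measures. By Lemmas \ref{l_loc} and \ref{l_up}-(1) and the Markov property, this triple satisfies under $\PP_{z_\e}$ the large deviation upper bound with rate $\sum t_i\mc J(\alpha_i)$. The function $\sum t_i\{\alpha_i(F)-\mc J(\alpha_i)\}$ attains its maximum, zero, only at $(\mu,\mu,\mu)$. By the upper bound in Varadhan's lemma, the complement of any neighborhood of this point contributes at most $e^{-s/C}$ to \eqref{e_tilt}. Hence, for every neighborhood $N$ of $\mu$,
\[
\PP_{z_\e}[\alpha_1,\alpha_2,\alpha_3\in N]\ge e^{-s(\mc J(\mu)+o(1))}\,.
\]

Take $N$ small. Since $\mu(\{c\})>0$, Lemma \ref{l_loc} gives $R$ such that the same bound holds with the added requirement that the first and last intervals both contain a visit to $\mathsf B_c$. By the strong Markov property at $\tau^R_c$, there is a point of $\mathsf B_c$ from which the event
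\[
\big\{\dist(L_T,\mu)\le3\delta,\ X\text{ visits }\mathsf B_c\text{ during }[(1-2\delta)T,T]\big\}
\]
has probability at least $e^{-s(\mc J(\mu)+o(1))}$. By the first bound in \eqref{e_har}, the same is true from every point of $\mathsf B_c$, with $4\delta$ in place of $3\delta$ and the interval extended by one unit. Let $S-1$ be the first visit to $\mathsf B_c$ after time $(1-2\delta)T$. On this event, $S-1\le T+1$ and $\dist(L_{S-1},\mu)\le9\delta$. These two conditions are $\mc F_{S-1}$-measurable, so the second bound in \eqref{e_har} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_red}]
The upper bound follows from Lemmas \ref{l_loc} and \ref{l_up}. For the lower bound, fix $\mu$ with finite rate and $\eta>0$.

Regard $\Lambda$ as a finite convex function on $\R^{\mc C_0}$. It is differentiable on a dense set, and there the maximizer in \eqref{e_Lam} is unique. So $\Lambda$ is also the convex conjugate of the restriction of $\mc J$ to the exposed measures, and $\mc J$ is the closed convex hull of this restriction. We can therefore find a finite convex combination $\sum a_j\mu_j$ of exposed measures, within distance $\eta$ of $\mu$, with $\sum a_j\mc J(\mu_j)\le\mc J(\mu)+\eta$. The $\mu_j$ which do not charge $\supp\mu$ have total weight $O(\eta)$, and we discard them. Attach each remaining $\mu_j$ to a point of $\supp\mu_j\cap\supp\mu$.

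Let $c_1,\dots,c_n$ be an optimal ordering for $\mc T_x^\kappa(\mu)$. For $i=1,\dots,n$ in turn, require the process to hit $B(c_i,\sqrt\e)$ within time $\eta T$, and then to realize the event of Lemma \ref{l_block}, with horizon $a_jT$, for each $\mu_j$ attached to $c_i$. The total duration is $(1+O(\eta))T$, so $\dist(L_T,\mu)=O(\eta)$. By the strong Markov property, \eqref{e_hitcomp} and \eqref{e_kappa}, this event has probability at least $\exp\{-s(\mc J(\mu)+\mc T^\kappa_x(\mu)+3\eta)\}$ for small $\e$.
\end{proof}

\section{Proof of Proposition \ref{p_hit}}\label{sec_hit}

We return to $b=-\nabla U$. Fix $h\ge0$, write $\theta=e^{h/\e}$, and let
\[
Q(f):=\mc D_\e(f)+\frac1\theta\int f^2\,d\pi_\e\,.
\]
For $y\in\R^d$, the function $u(z)=\EE_z[e^{-\tau_y/\theta}]$ is continuous and positive. It minimizes $Q$ among the functions of $H^1(\pi_\e)$ which are at least $1$ on $B(y,\sqrt\e)$ \cite[Sections 2.1 and 4.2]{FOT}. In particular,
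\begin{equation}\label{e_eq}
Q(u,\varphi)\ge0\ \text{ if }\varphi\ge0\,,\qquad Q(u,\varphi)=0\ \text{ if }\varphi=0\text{ on }B(y,\sqrt\e)\,.
\end{equation}
On balls of radius of order $\e$ in a compact set, the density of $\pi_\e$ varies by a bounded factor. The Harnack inequality for solutions and the weak Harnack inequality for supersolutions \cite[Theorems 8.18 and 8.20]{GT} therefore hold on these balls with uniform constants.

For a pool $W$ of level $H$, let $g_\e^W$ be given by Lemma \ref{l_test} with $g(W)=1$ and $g=0$ on the other valleys. Since $W$ has depth at most $h$, Laplace's method gives $\int(g^W_\e)^2d\pi_\e\le Ce^{-(H-h)/\e}$. Hence
\begin{equation}\label{e_gW}
Q(g_\e^W)\le Ce^{-H/\e}\,.
\end{equation}

\subsection{Upper bound}

Let $\mc K$ be the union of $\mc C_0$ and the closures of the pools. The first assertion below is a variant of the path estimate of \cite{HKS}.

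\begin{lem}\label{l_hardy}
Let $D$ be compact. The following hold for small $\e$ and all $f\in H^1(\pi_\e)$.
\begin{enumerate}
\item For each $\delta>0$, $\int_Df^2e^{-U_h/\e}dx\le e^{\delta/\e}\,Q(f)$.
\item If $D\cap\mc K=\varnothing$, then $(4\e)^{-1}\int_D|\nabla U|^2f^2\,d\pi_\e\le(1+C\e)\,Q(f)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Fix $x\in D$. By maximality of the pools, the valley $W$ of level $H=U_h(x)+\delta/3$ containing $x$ has depth larger than $h$. So it contains a ball $B'$ on which $U+h<H$. Let $B\subset W$ be a ball centered at $x$ on which $U_h\ge U_h(x)-\delta/3$. The Poincar\'e inequality in a smooth connected open set $O\Subset W$ containing both balls gives
\[
\int_Bf^2dx\le C\int_O|\nabla f|^2dx+C\int_{B'}f^2dx\le C\e^{-1}e^{H/\e}\,Q(f)\,.
\]
Cover $D$ by finitely many such balls $B$.

(2) An integration by parts shows that $\mc D_\e(f)\ge\int\Upsilon_\e f^2d\pi_\e$ if $f$ has compact support. Choose $\rho>0$ such that the closed $\rho$-neighborhood $D'$ of $D$ does not meet $\mc K$. On $D'$ we have $U_h=U$ and $\Upsilon_\e\ge1/C_1\e$. For $\eta>0$, let $\chi=(e^{-\eta\dist(\cdot,D)/\e}-e^{-\eta\rho/\e})_+$. Then
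\[
\frac1{C_1\e}\int\chi^2f^2d\pi_\e\le\mc D_\e(\chi f)\le2\mc D_\e(f)+\frac{4\eta^2}\e\int_{D'}\big(\chi^2+e^{-2\eta\rho/\e}\big)f^2d\pi_\e\,.
\]
Take $8\eta^2=1/C_1$. The term with $\chi^2$ is absorbed by the left-hand side, and the last term is at most $Q(f)$ by (1). Since $\chi\ge\frac12$ on $D$,
\begin{equation}\label{e_rough}
\int_Df^2\,d\pi_\e\le C\e\,Q(f)\,.
\end{equation}
Now take smooth functions with $\chi_0^2+\chi_1^2=1$, such that $\chi_1=1$ on $D$ and $D_1=\supp\chi_1$ is compact and disjoint from $\mc K$. Since $\sum_i|\nabla(\chi_if)|^2=|\nabla f|^2+f^2\sum_i|\nabla\chi_i|^2$,
\[
\mc D_\e(f)\ge\mc D_\e(\chi_1f)-C\e\int_{D_1}f^2d\pi_\e\ge\frac1{4\e}\int_D|\nabla U|^2f^2d\pi_\e-C\int_{D_1}f^2d\pi_\e\,.
\]
It remains to apply \eqref{e_rough} to $D_1$.
\end{proof}

For $\rho>0$, let $d_\rho(x,y)$ be the infimum, over Lipschitz paths from $x$ to $y$, of the arc length integral of $|\nabla U|\,\one\{\dist(\cdot,\mc K)\ge\rho\}$.

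\begin{proof}[Proof of Proposition \ref{p_hit}-(1)]
We may assume that $x\ne c$. Let $u(z)=\EE_z[e^{-\tau_c/\theta}]$ and $\eta\in(0,1)$. Then $Q(u)\le e^{-(U_h(c)-\eta)/\e}$. This follows from \eqref{e_gW} if $h>0$, and by testing with a cutoff of a small ball around $c$ if $h=0$.

Fix $\rho>0$ and $M>d_\rho(x,c)$, and set
\[
\psi=\frac{1-\eta}{2\e}\,\min\{d_\rho(\cdot,c),M\}\,,\qquad v=e^\psi u\,.
\]
The function $\psi$ is bounded and Lipschitz, and vanishes on $B(c,\rho)$. Moreover, $\e|\nabla\psi|^2\le(1-\eta)^2\one_D|\nabla U|^2/4\e$ for a compact set $D$ disjoint from $\mc K$. By \eqref{e_eq} and Lemma \ref{l_hardy}-(2),
\[
Q(u)=Q(u,e^{2\psi}u)=Q(v)-\e\int|\nabla\psi|^2v^2d\pi_\e\ge\eta\,Q(v)\,.
\]
Apply Lemma \ref{l_hardy}-(1) to $v$ near $x$, and the Harnack inequality to $u$ in $B(x_\e,\e)$. We obtain
\[
\limsup_{\e\to0}2\e\log u(x_\e)\le U_h(x)-U_h(c)-(1-\eta)\,d_\rho(x,c)+\eta\,.
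\]
Let $\eta\to0$ and then $\rho\to0$, and use Lemma \ref{l_agmon}.
\end{proof}

\subsection{Lower bounds}

\begin{lem}\label{l_pool}
Let $W$ be a pool and $K\subset W$ a compact set. Let $y$ be a point of $W$ or a saddle point on $\partial W$. There exists $C$ such that $\inf_{z\in K}\PP_z[\tau_y\le C\theta]\ge1/C$.
\end{lem}

\begin{proof}
Let $H$ be the level of $W$, $u(z)=\EE_z[e^{-\tau_y/\theta}]$, $v_\e=\log u$ and $g=g^W_\e$. Expanding $Q(u,g^2/u)\ge0$ and using \eqref{e_gW}, we get
\[
\e\int g^2|\nabla v_\e|^2d\pi_\e\le4Q(g)\le Ce^{-H/\e}\,.
\]
By Lemma \ref{l_flat}, $v_\e-\bar v_\e(W)$ is exponentially small in $L^2_{\rm loc}(W)$.

We claim that $\bar v_\e(W)=O(1)$. Recall that $v_\e=0$ on $B(y,\sqrt\e)$. If $y\in W$, the claim follows because this ball has volume of order $\e^{d/2}$. If $y=\sigma$ is a saddle point, say with $W=W_\sigma^+$, then $g\ge\frac12$ on the half-box $\mc C^\sigma\cap\{\xi_1\ge0\}$. Lemma \ref{l_saddle} with $t=0$ gives
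\[
\int_{|\xi'|\le\sqrt\e}v_\e(t',\xi')^2\,G_\e(d\xi')\le C\qquad\text{for }t'\in[r_1,2r_1]\,.
\]
Since $G_\e(|\xi'|\le\sqrt\e)$ is a positive constant, the claim follows by averaging over $t'$.

Consequently, for $z\in K$, $u\ge1/C$ on at least half of $B(z,\e)$. By the weak Harnack inequality, $u$ is bounded below on $K$ by a positive constant. Finally, $\PP_z[\tau_y\le t\theta]\ge u(z)-e^{-t}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p_hit}-(2, 3, 4)]
By the strong Markov property, $p_\e^{C+C'}(x,z)\ge p_\e^C(x,y)\,p_\e^{C'}(y,z)$. For (2), take an optimal chain in \eqref{e_Vh} and move its intermediate points slightly into the open pools. Use Lemma \ref{l_tube} from $x_i$ to $y_i$, and Lemma \ref{l_pool} from $y_{i-1}$ to $x_i$.

Call a set $\mc R$ \emph{stable} if it contains $z'$ whenever $z\in\mc R$ and $V(z,z')=0$, and if it contains $\overline W$ whenever $W$ is a pool and $\overline W$ meets $\mc R$. A stable set containing $x$ contains every $y$ with $V_h(x,y)=0$. Lemmas \ref{l_top} and \ref{l_zero} imply:
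\begin{itemize}
\item[($*$)] Let $W$ be a pool, and let $z\in\overline W$ not be a saddle point on $\partial W$. Then $z$ lies in the closure of no other pool, and $V(z,z')=0$ implies $z'\in\overline W$.
\end{itemize}

For (3), let $\mc R_0$ be the set of $y$ such that $p_\e^C(x,y)\ge\e^C$ for some $C$ and all small $\e$. It contains $x$. By Lemmas \ref{l_zero} and \ref{l_tube}, it contains $z'$ whenever $z\in\mc R_0$ and $V(z,z')=0$. If the closure of a pool $W$ meets $\mc R_0$, then so does $W$, by the last assertion of Lemma \ref{l_zero}. By Lemma \ref{l_pool}, $\mc R_0$ then contains $W$ and the saddle points on $\partial W$. By ($*$), the union of $\mc R_0$ with the boundaries of these pools is stable, so it contains $c$. No point of $\mc B_h$ lies on the boundary of a pool. Hence $c\in\mc R_0$.

For (4), let $\mc M$ be the set of local minima $m$ such that $p_\e^C(x,m)\ge1/C$ for some $C$ and all small $\e$. On bounded time intervals $X$ converges in probability to the deterministic flow. So, by Lemma \ref{l_pool}, $\mc M$ contains the limit of the orbit of $x$. Suppose that a pool $W$ meets $\mc M$. By Lemmas \ref{l_pool} and \ref{l_branch}, $\mc M$ contains all local minima in $W$, and also the limits of the two orbits leaving any saddle point on $\partial W$.

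Let $\mc R$ be the union of the closures of the pools which meet $\mc M$ and of the domains of attraction of the points of $\mc M$. We check that $\mc R$ is stable. If $z$ is attracted by $m\in\mc M$, then broken flow lines from $z$ stay in the domain of attraction of $m$, and a pool whose closure contains $z$ contains $m$. If $z$ is a saddle point on the boundary of a pool meeting $\mc M$, then broken flow lines from $z$ follow one of its two orbits, by (H), and a pool whose closure contains $z$ contains the limit of one of them. All other points of $\mc R$ are covered by ($*$). Thus $c\in\mc R$. As $c$ is a local minimum, $c\in\mc M$.
\end{proof}

\appendix

\section{The energy landscape}

\begin{lem}\label{l_top}
Let $U(z)=H$. If $z\in\mc M_0$, then $z$ is isolated in $\{U\le H\}$. If $z\in\mc S_0$, it has a neighborhood in which $\{U<H\}$ has two components, one in each half-space $\{\pm\xi_1>0\}$. Otherwise, it has a neighborhood in which $\{U<H\}$ has one component. In the last two cases $z$ lies in the closure of each component.
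\end{lem}

\begin{proof}
At a regular point, use the implicit function theorem. At a critical point, split $\xi=(\xi^-,\xi^+)$ along the negative and positive eigenspaces of the Hessian, and work in a product of small balls. There $U$ is strictly convex in $\xi^+$. For fixed $\xi^-\ne0$, the slice of $\{U<H\}$ is convex and contains $\xi^+=0$. For $\xi^-=0$ it is empty. The components thus correspond to those of the punctured ball $\{\xi^-\ne0\}$.
\end{proof}

A \emph{broken flow line} is a curve made of finitely many arcs of orbits of $-\nabla U$, run forward and joined at critical points. The function $U$ decreases strictly along it.

\begin{lem}\label{l_zero}
Let $x\ne y$ and $V(x,y)=0$. Then there is a broken flow line from $x$ to $y$. There are also paths $\phi_\e$ from $x$ to $y$, in a fixed compact set, with $\mc A(\phi_\e)\le C\e$ and duration in $[1/C,\,C\log(1/\e)]$. Moreover, if $W$ is a valley and $z\in\overline W$, then $V(z,z')=0$ for some $z'\in W$.
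\end{lem}

\begin{proof}
Take a path $\phi$ from $x$ to $y$ with $\mc A(\phi)\le\e$. For $t<t'$,
\begin{equation}\label{e_act}
\frac14\int_t^{t'}\big(|\dot\phi|^2+|\nabla U(\phi)|^2\big)dr\le\e+\frac12\big[U(\phi(t))-U(\phi(t'))\big]\,.
\end{equation}
So $\phi$ stays in a fixed compact set, and its duration and length outside a fixed neighborhood of $\mc C_0$ are bounded. Let $c\in\mc C_0$ and let $\rho\ge\sqrt\e$ be small. Between the first and last visits to $B(c,2\rho)$, the right-hand side of \eqref{e_act} is at most $C\rho^2$. Hence, in the shell $\{\rho\le|\cdot-c|\le2\rho\}$, the path spends a time at most $C$ and covers a length at most $C\rho$.

For each $c$ in turn, replace the portion between the first and last visits to $B(c,\sqrt\e)$ by a segment run in unit time. Summing over dyadic shells, we see that the new path $\phi_\e$ has action $O(\e)$, duration $O(\log(1/\e))$ and bounded length. Its duration is bounded below because $\int|\dot\phi_\e|^2\le C$ and $x\ne y$.

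Reparametrized with constant speed, a subsequence of $\phi_\e$ converges uniformly to a Lipschitz curve $\psi$. The integral $\int(|\nabla U(\phi)||\dot\phi|+\nabla U(\phi)\cdot\dot\phi)$ is independent of the parametrization, lower semicontinuous, and at most $2\mc A(\phi)$. So it vanishes for $\psi$, which is therefore a broken flow line.

For the last assertion, take $z_n\in W$ with $z_n\to z$. The orbit of $z_n$ converges to a critical point in $W$, which is the same point $z'$ along a subsequence. Then $V(z_n,z')=0$, and $V$ is continuous.
\end{proof}

\begin{lem}\label{l_agmon}
For $\rho\le1$, $\;2V_h(x,y)\le U_h(y)-U_h(x)+d_\rho(x,y)+C\rho$.
\end{lem}

\begin{proof}
Running a Lipschitz path from $z$ to $z'$ at speed $|\nabla U|+\eta$, and letting $\eta\to0$, gives
\begin{equation}\label{e_VAg}
2V(z,z')\le U(z')-U(z)+\int|\nabla U(\phi)|\,|d\phi|\,.
\end{equation}
The set $\mc K$ is a finite union of pieces, each a critical point or the closure of a pool. If $z$ and $z'$ are within distance $\rho$ of the same piece, then $V_h(z,z')$ and $|U_h(z)-U_h(z')|$ are at most $C\rho$.

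Follow a path from $x$ to $y$. Whenever it meets the closed $\rho$-neighborhood of a new piece, skip to its last visit to that neighborhood. The number of skips is at most the number of pieces. The nontrivial arcs which remain lie in $\{\dist(\cdot,\mc K)\ge\rho\}$, where $U_h=U$. Apply \eqref{e_VAg} to these arcs and use the triangle inequality.
\end{proof}

\section{Two estimates on paths}

\begin{lem}\label{l_tube}
Fix a compact set $K$ and $\eta>0$. There exists $C$ such that, for every path $\phi:[0,t]\to K$ and every $z\in B(\phi(0),\sqrt\e)$,
\[
\PP_z[X_t\in B(\phi(t),\sqrt\e)]\ge\exp\{-(1+\eta)\mc A(\phi)/\e-C(t+1/t)\}\,.
\]
\end{lem}

\begin{proof}
Let $Y_r=\phi(r)+(1-r/t)(z-\phi(0))+\sqrt{2\e}\,w_r$ and $E=\{\sup_{r\le t}|w_r|\le1/\sqrt2\}$. Then $\PP[E]\ge e^{-C(1+t)}$. By Girsanov's formula, the probability to be estimated is at least
\[
\EE\Big[\one_E\exp\Big\{-\int_0^ta\cdot dw-\frac12\int_0^t|a|^2dr\Big\}\Big]\,,\qquad a=a_0+a_1\,.
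\]
Here $a_0=(\dot\phi+\nabla U(\phi))/\sqrt{2\e}$ is deterministic, and $|a_1|\le C(1+1/t)$ until $|w|$ reaches $1/\sqrt2$. By symmetry, $\int a_0\cdot dw\le0$ on at least half of $E$. By the exponential martingale inequality, the part of $E$ on which $\int a_1\cdot dw>M(t+1/t)$ has probability at most $e^{-M^2(t+1/t)/C}$. This is less than $\PP[E]/4$ for large $M$. Finally, $\frac12\int|a|^2\le(1+\eta)\mc A(\phi)/\e+C(t+1/t)$ on $E$.
\end{proof}

\begin{lem}\label{l_branch}
Assume {\rm(H)}. Let $\sigma\in\mc S_0$, and let $m$ be the limit of one of the two orbits leaving $\sigma$. For each neighborhood $O$ of $m$ there exists $C$ such that, from any point of $B(\sigma,\sqrt\e)$, the process enters $O$ before time $C\log(1/\e)$ with probability at least $1/C$.
\end{lem}

\begin{proof}
Use the coordinates $\xi$, and let $\lambda=\min_k\lambda_k$. Choose $r_0$ such that $|\nabla U(\xi)-\nabla^2U(\sigma)\xi|\le\lambda|\xi|/8$ for $|\xi|\le2r_0$. Suppose that a curve satisfies $\dot Y=-\nabla^2U(\sigma)Y+f$, with $|f|\le\lambda Y_1/4$ while it lies in the cone $\mc N=\{|\xi'|\le\xi_1\}$. Then $\dot Y_1\ge3\lambda Y_1/4$, and the curve cannot leave $\mc N$. This applies to orbits in $B(\sigma,r_0)$.

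Let $\mc N_r=\mc N\cap\{|\xi|=r\}$. Orbits from $\mc N_r$ reach $\mc N_{r_0}$, after a time which diverges as $r\to0$. Any limit of their arrival points has its backward orbit in $\mc N\cap B(\sigma,r_0)$, and so lies on an orbit leaving $\sigma$. The same holds for $-\mc N$. Exactly two orbits leave $\sigma$, so each cone contains one, and we may assume that the one in $\mc N$ leads to $m$. The domain of attraction of $m$ is open. It therefore contains a neighborhood of $\mc N_r$ for some fixed small $r$.

By Lemma \ref{l_tube}, with probability bounded below, the process moves in unit time to within distance $\sqrt\e$ of the point $(R\sqrt\e,0)$. Restart there and set $Y=X-\sigma-\sqrt{2\e}\,w$. The event $\{|w_t|\le1+t\text{ for all }t\}$ has positive probability. On it, $Y$ solves the equation above with $|f|\le\lambda|Y|/8+C\sqrt\e(1+t)$. For large $R$, a continuity argument shows that $Y$ stays in $\mc N$, with $Y_1(t)\ge(R-1)\sqrt\e\,e^{3\lambda t/4}$, until it reaches $\mc N_r$. This takes a time $O(\log(1/\e))$, at the end of which $X$ is within $o(1)$ of $\mc N_r$. From there it enters $O$ in bounded time, with probability tending to one.
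\end{proof}

\end{document}
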